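\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\f}{f\times \chi}
\newcommand{\fb}{f\times \overline{\chi}}
\newcommand{\summ}{\mathop{{\sum}^{\star}}}
\newcommand{\chiq}{\chi \bmod q}
\newcommand{\chic}{\chi \bmod c}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\baselineskip=17pt

\title[The second moment of twisted Hecke $L$-functions]{A short proof of the second moment formula for twisted Hecke $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a holomorphic cuspidal Hecke eigenform
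\begin{align*}
f(z)=\sum_{n\ge 1} a_f(n)n^{\frac{k-1}{2}}e^{2\pi i n z},\qquad a_f(1)=1,
\end{align*}
of weight $k$ for the full modular group. The function $a_f$ is real
and multiplicative, and by Deligne's theorem $|a_f(n)|\le \tau(n)$,
the number of divisors of $n$. For a primitive character $\chi$ of
conductor $c\ge 1$, the series $L(\f,s)=\sum_n a_f(n)\chi(n)n^{-s}$
extends to an entire function of polynomial growth in vertical
strips, and
\begin{align}
\label{fe}
(\tfrac{c}{2\pi})^{s}\Gamma(\tfrac{k}{2}+s)L(\f,\half+s)
=\imath_{\chi}(\tfrac{c}{2\pi})^{-s}\Gamma(\tfrac{k}{2}-s)L(\fb,\half-s)
\end{align}
with $\imath_\chi\imath_{\overline{\chi}}=1$; see
\cite[Prop. 14.20]{iwakow}.

This note concerns the mean square of $L(\f,\half)$ over the
primitive characters of a large modulus $q$. Stefanicki \cite{stef}
evaluated it with the error term
$O(2^{\nu(q)}q(\log q)^{0.935})$, where $\nu(q)$ counts the primes
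dividing $q$. Because of the factor $2^{\nu(q)}$, this exceeds the
main term for most $q$. Gao, Khan and Ricotta \cite{gkr} obtained an
asymptotic formula with relative error $O((\log\log q)^{-1})$ under
the hypothesis
\begin{align}
\label{assumption}
\sum_{\substack{p|q\\ p>x}}\frac1p\le(\log\log q)^{-10},\qquad
x=\exp\Big(\frac{\log\log q}{200\log\log\log q}\Big).
\end{align}
They combine a large sieve bound for the second moment with
Stefanicki's off-diagonal estimate. That estimate rests in turn on a
power saving in a shifted convolution problem, on Shiu's theorem
\cite{shiu}, and on Rankin's bound \cite{rank} for the mean of
$|a_f(n)|$.

Power savings in the moment itself are now known. They were found by
Blomer and Mili\'cevi\'c \cite{bm} for suitably factorable $q$, by
Kowalski, Michel and Sawin \cite{kms} for prime $q$, and by
Mili\'cevi\'c, Qin and Wu \cite{mqw} and Pascadi \cite{pascadi} for
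all $q$; Blomer and Pascadi \cite{bp} have since improved the
exponent. These proofs need the spectral theory of automorphic forms
and deep estimates for bilinear forms in Kloosterman sums. For the
related family of modular symbols with a fixed denominator, the
leading term of the variance is obtained probabilistically in
\cite{clt}.

Our purpose is to give a short proof of the theorem of \cite{gkr} in
which the off-diagonal terms are simply bounded in absolute value.
The proof makes no use of (\ref{assumption}), and in fact yields
Stefanicki's formula without the factor $2^{\nu(q)}$.

We keep the notation of \cite{gkr}. A star restricts a sum to
primitive characters, of which there are $q\psi(q)$ modulo $q$; here
$\psi$ is multiplicative, $\psi(p)=1-\frac2p$, and
$\psi(p^e)=(1-\frac1p)^2$ for $e\ge2$. With $\|f\|$ the Petersson
norm, put $K=\frac{6(4\pi)^k}{\pi\Gamma(k)}\|f\|^2$ and
\begin{align*}
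P_q(s)=\prod_{p|q}\big(1-\tfrac{1}{p^s}\big)^2
\big(1-\tfrac{a_f(p)^2-2}{p^s}+\tfrac{1}{p^{2s}}\big)
\big(1-\tfrac{1}{p^{2s}}\big)^{-1}.
\end{align*}

\begin{theorem}\label{mainthm}
For every integer $q\ge3$,
\begin{align}
\label{main}
\summ_{\chiq}|L(\f,\half)|^2=KP_q(1)\psi(q)q\log q+O\big(q(\log q)^{0.935}\big).
\end{align}
Consequently
\begin{align}
\label{relative}
\summ_{\chiq}|L(\f,\half)|^2=KP_q(1)\psi(q)q\log q\Big(1+O\big((\log q)^{-0.06}\big)\Big).
\end{align}
The implied constants depend only on $f$.
\end{theorem}

\noindent Formula (\ref{relative}) contains \cite[Theorem 1.1]{gkr}.
To deduce it from (\ref{main}), note that both of its sides vanish
if $q\equiv2\bmod4$. For other $q$ we have
$\psi(q)\gg(\phi(q)/q)^2$, while $|a_f(p)|\le2$ gives
$(\phi(q)/q)^4\le P_q(1)\le1$. So
$P_q(1)\psi(q)\gg(\log\log q)^{-6}$.

The main point of the proof is the treatment of primitivity. The
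usual approach gives, for each squarefree $d|q$, a sum over
$m\equiv n\bmod q/d$ with $mn$ up to about $q^2$. In absolute value
these sums all have roughly the same size, which explains the factor
$2^{\nu(q)}$. We add to the moment the characters of all smaller
conductors $c|q$, weighted so that by (\ref{fe}) each contributes
exactly zero. This shortens the sums attached to proper divisors of
$q$, and the loss drops from $2^{\nu(q)}$ to a power of $\log\log q$.
Inserting an even weight in an approximate functional equation is
standard, but we have not seen it used across conductors in this way.

The idea of bounding shifted sums of Hecke eigenvalues in absolute
value is due to Holowinsky \cite{holo}. It was applied to congruences
like ours by Blomer and Michel \cite{blomich} and, for general
moduli, by Assing \cite{assing}. The one estimate of this kind that
we need is proved from scratch in the last section. Thus we use no
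cancellation in shifted convolution sums, no large sieve inequality
and no sieve theorem. Besides Deligne's bound and (\ref{fe}), we
quote only Lemmas \ref{rs} and \ref{rankin} below, on which
\cite{gkr} also relies.

From now on $q$ is large, $\cL=\log q$, and $\epsilon>0$ is
arbitrarily small and may change from line to line. Implied constants
may depend on $f$ and $\epsilon$. We write $u|q^\infty$ when every
prime factor of $u$ divides $q$.

\section{Proof of Theorem \ref{mainthm}}

We need two classical facts about the coefficients, taken from
\cite{rank39} and \cite{rank} respectively.

\begin{lemma}[\bf Rankin-Selberg]\label{rs}
The series $R(s)=\sum_n a_f(n)^2n^{-s}$ continues to
$\Re(s)\ge\frac34$ with polynomial growth in $|\Im(s)|$. Its only
singularity there is a simple pole at $s=1$ with residue $K/2$.
Removing its Euler factors at the primes dividing $c$ gives
$P_c(s)R(s)$.
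\end{lemma}

\begin{lemma}[\bf Rankin]\label{rankin}
Let $\delta=0.0651$. For $x\ge2$ we have
\begin{align*}
\sum_{n\le x}|a_f(n)|\ll x(\log x)^{-\delta}.
\end{align*}
\end{lemma}

\noindent Rankin's exponent is
$\frac45-\frac{3\sqrt6}{10}=0.06515\ldots$. Any positive exponent
would be enough to recover the theorem of \cite{gkr}.

Put
\begin{align*}
G(s)=\frac{\Gamma(k/2+s)^2}{(2\pi)^{2s}\Gamma(k/2)^2},\qquad
w_d(s)=\prod_{p^e\|d}(1-p^{-2es})^2.
\end{align*}
Then $w_d$ is multiplicative in $d$, $w_1=1$, and for $d>1$ it
vanishes to order at least two at $s=0$.

\begin{lemma}[\bf Approximate functional equation]\label{afe}
If $c|q$ and $\chi$ is primitive modulo $c$, then
\begin{align*}
\frac{1}{\pi i}\int_{(2)}L(\f,\half+s)L(\fb,\half+s)G(s)q^{2s}w_{q/c}(s)\frac{ds}{s}
\end{align*}
equals $|L(\f,\half)|^2$ if $c=q$, and equals $0$ if $c<q$.
\end{lemma}

\proof Write the integrand as $\Phi(s)/s$. Then $\Phi(s)$ is the
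product of
\begin{align*}
c^{2s}G(s)L(\f,\half+s)L(\fb,\half+s)\quad\text{and}\quad
\prod_{p^e\|q/c}(p^{es}-p^{-es})^2.
\end{align*}
Both are entire and even, the first by (\ref{fe}), and $\Phi$ decays
rapidly in vertical strips. Moving the contour to $\Re(s)=-2$ and
replacing $s$ by $-s$ shows that the expression in the lemma is
$\Phi(0)$.
\endproof

Summing over all $c|q$ and all primitive $\chi$ modulo $c$, we obtain
\begin{multline}
\label{start}
\summ_{\chiq}|L(\f,\half)|^2\\
=\sum_{m,n\ge1}\frac{a_f(m)a_f(n)}{\sqrt{mn}}\,
\frac{1}{\pi i}\int_{(2)}B(m,n;s)G(s)\Big(\frac{q^2}{mn}\Big)^s\frac{ds}{s},
\end{multline}
where
\begin{align*}
B(m,n;s)=\sum_{c|q}w_{q/c}(s)\summ_{\chic}\chi(m)\overline{\chi}(n).
\end{align*}

\subsection{Diagonal terms}
By Lemma \ref{rs}, the terms of (\ref{start}) with $m=n$ add up to
\begin{align*}
\sum_{c|q}\frac{c\psi(c)}{\pi i}\int_{(2)}
P_c(1+2s)R(1+2s)G(s)q^{2s}w_{q/c}(s)\frac{ds}{s}.
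\end{align*}
Move the contour to $\Re(s)=-\frac18$. On that line
$P_c(1+2s)\ll q^\epsilon$ and $w_{q/c}(s)\ll q^\epsilon(q/c)^{1/2}$,
so the new integrals contribute $O(q^{3/4+\epsilon})$. For $c<q$ no
pole is crossed, because the zero of $w_{q/c}$ cancels the double
pole at $s=0$. For $c=q$ that pole contributes
\begin{align*}
q\psi(q)\Big(KP_q(1)\log q+O\big(P_q(1)+|P_q'(1)|\big)\Big).
\end{align*}
Since $P_q(1)\le1$ and
$P_q'(1)/P_q(1)\ll\sum_{p|q}\frac{\log p}{p}\ll\log\cL$, the diagonal
gives the main term of (\ref{main}) with an error $O(q\log\cL)$.

\subsection{Off-diagonal terms}
In the remaining terms of (\ref{start}), write the two variables as
$um$ and $vn$, where $u,v|q^\infty$ and $(mn,q)=1$. Only conductors
$c$ coprime to $uv$ contribute to $B(um,vn;s)$. For these,
orthogonality and M\"obius inversion give
\begin{align*}
\summ_{\chic}\chi(um)\overline{\chi}(vn)
=\sum_{\substack{r|c\\ um\equiv vn\bmod r}}\mu(c/r)\phi(r).
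\end{align*}
Fix $u$ and $v$, and let $r$ run over the divisors of $q$ coprime to
$uv$. Then
\begin{align*}
B(um,vn;s)=\sum_{\substack{r\\ um\equiv vn\bmod r}}\phi(r)\lambda_r(s),
\qquad
\lambda_r=\sum_{\substack{r|c|q\\ (c,uv)=1}}\mu(c/r)w_{q/c}.
\end{align*}
Each $\lambda_r$ is a finite sum
$\lambda_r(s)=\sum_{j\ge1}b_{r,j}j^{-2s}$. We claim that, uniformly
in $u$ and $v$,
\begin{align}
\label{norms}
\sum_{r,j}|b_{r,j}|\ll q^\epsilon,\qquad
\sum_{r,j}\frac{|b_{r,j}|}{j}\ll(\log\cL)^{12}.
\end{align}
The first sum is at most $\tau(q)^24^{\nu(q)}$. For the second, use
the submultiplicative norm $\|\sum_j b_jj^{-2s}\|=\sum_j|b_j|/j$ and
the factorization
\begin{align*}
\lambda_r=\prod_{\substack{p^e\|q/r\\ p|uv}}w_{p^e}
\prod_{\substack{p^e\|q/r\\ p\nmid uv}}(w_{p^e}-w_{p^{e-1}}).
\end{align*}
The first product does not depend on $r$. As
$\|w_{p^e}-1\|\le3p^{-e}$ and $w_1=1$, we get
\begin{align*}
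\sum_r\|\lambda_r\|\le\prod_{p|q}\Big(1+2\sum_{e\ge1}\frac{3}{p^e}\Big)
\le\prod_{p|q}\Big(1+\frac{12}{p}\Big)\ll(\log\cL)^{12},
\end{align*}
which proves (\ref{norms}).

Let $V(x)=\frac{1}{\pi i}\int_{(2)}G(s)x^{-s}\frac{ds}{s}$. Shifting
the contour shows that $V(x)\ll_A\min(1,x^{-A})$ for all $A>0$. The
terms with $uvmn>q^{2.1}$ therefore contribute $O(1)$, and the rest
of the off-diagonal is at most
\begin{align}
\label{offdiag}
\sum_{u,v|q^\infty}\tau(u)\tau(v)\sum_{r,j}|b_{r,j}|\cdot
r\sum_{m,n}\frac{|a_f(m)a_f(n)|}{\sqrt{uvmn}}
\Big|V\Big(\frac{j^2uvmn}{q^2}\Big)\Big|
\end{align}
in absolute value, where $uvmn\le q^{2.1}$ and
\begin{align}
\label{cond}
(mn,q)=1,\qquad um\equiv vn\bmod r,\qquad um\ne vn.
\end{align}

\begin{lemma}\label{box}
Let $u,v|q^\infty$, $r|q$ and $(r,uv)=1$. Let $M,N$ be positive
integers with $uvMN\le4q^{2.1}$, and let $S$ be the sum of
$|a_f(m)a_f(n)|$ over the pairs $m\le M$, $n\le N$ satisfying
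(\ref{cond}). Then
\begin{align*}
rS\ll MN\cL^{-\delta+\epsilon}+q^{0.99}(uv)^{1/4}(MN)^{1/2}.
\end{align*}
\end{lemma}

\proof Cancelling a common factor of $u$ and $v$ does not change $S$,
so we may assume $(u,v)=1$. By symmetry we may also assume
$uM\le vN$. We cover the pairs by progressions in two ways.
\begin{itemize}
\item[(a)] For fixed $m$ we have $n=n_0+rt$, where $1\le n_0\le r$ and
$0\le t<\lceil N/r\rceil$.
\item[(b)] We have $vn-um=hr$ with $0<|h|\le vN/r$. For fixed $h$, let
$(m_0,n_0)$ be the pair with least $m$. Then
$(m,n)=(m_0+vt,\,n_0+ut)$ with $0\le t<\lceil M/v\rceil$.
\end{itemize}
All members of these progressions lie in $[1,q^3]$.

Suppose first that $MN\le q^{1.9}$, and let $H$ be the number of
pairs. By (a), and by (a) with $m$ and $n$ interchanged,
$rH\le MN+r\min(M,N)\le2q(MN)^{1/2}$. By (b), $rH\le2vMN$. Hence
\begin{align*}
rH\ll\big(q(MN)^{1/2}\big)^{3/4}(vMN)^{1/4}\le q^{0.9875}v^{1/4}(MN)^{1/2},
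\end{align*}
which suffices because $S\ll q^\epsilon H$.

Now suppose that $MN>q^{1.9}$, so that $v\le4q^{0.2}$. We use Lemma
\ref{sieve}, which is proved in the next section. If $M<q^{1/2}$,
then $N/r>q^{0.4}$. That lemma applies to each progression in (a),
and together with Lemma \ref{rankin} it gives
\begin{align*}
S\ll\sum_{m\le M}|a_f(m)|\cdot\frac Nr\cL^{-\delta+\epsilon}
\ll\frac{MN}{r}\cL^{-\delta+\epsilon}.
\end{align*}
If $M\ge q^{1/2}$, then $M/v\ge q^{1/4}$. Since
$vn_0-um_0=hr\ne0$, Lemma \ref{sieve} applies to each progression in
(b), and gives
$S\ll\frac{vN}{r}\cdot\frac Mv\cL^{-\delta+\epsilon}$.
\endproof

Split the inner sum of (\ref{offdiag}) into ranges $M/2<m\le M$,
$N/2<n\le N$, with $M$ and $N$ powers of $2$. There are $O(\cL^2)$
ranges, and $O(\cL)$ of them for each value of $MN$. By Lemma
\ref{box}, $r$ times the inner sum is
\begin{align*}
&\ll\sum_{M,N}\min\Big(1,\frac{q^2}{j^2uvMN}\Big)
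\Big(\Big(\frac{MN}{uv}\Big)^{1/2}\cL^{-\delta+\epsilon}
+\frac{q^{0.99}}{(uv)^{1/4}}\Big)\\
&\ll\frac{q\cL^{1-\delta+\epsilon}}{juv}+\frac{q^{0.99}\cL^2}{(uv)^{1/4}}.
\end{align*}
We sum this over $r$ and $j$ using (\ref{norms}). To sum over $u$ and
$v$, observe that
$\sum_{u|q^\infty}\tau(u)u^{-\sigma}=\prod_{p|q}(1-p^{-\sigma})^{-2}$
is $O((\log\cL)^2)$ for $\sigma=1$ and $O(q^\epsilon)$ for
$\sigma=\frac14$. Thus (\ref{offdiag}) is
\begin{align*}
\ll q\cL^{1-\delta+\epsilon}+q^{0.99+\epsilon}\ll q\cL^{0.935},
\end{align*}
and Theorem \ref{mainthm} follows.

\section{An upper bound along progressions}

It remains to prove the estimate used in Lemma \ref{box}. It is a
weak form of bounds of Shiu \cite{shiu}, Nair and Tenenbaum \cite{nt}
and Henriot \cite{henriot}. Because we can afford to lose
$\cL^\epsilon$, a direct argument is available. The separation of
small and large primes goes back to Erd\H{o}s \cite{erdos} (see also
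\cite{holo}), and the divisor inequality in the first step is van der
Corput's, proved as in Landreau \cite{landreau}.

\begin{lemma}\label{sieve}
Let $\kappa\in\{1,2\}$ and let $T\ge q^{1/4}$ be an integer. For
$1\le i\le\kappa$ let $\ell_i(t)=\alpha_it+\beta_i$, where
$\alpha_i,\beta_i$ are positive integers, $\alpha_i|q^\infty$ and
$\ell_i(T-1)\le q^3$. If $\kappa=2$, assume that
$\Delta=\alpha_1\beta_2-\alpha_2\beta_1\ne0$. Put $F=\prod_i\ell_i$.
Then
\begin{align*}
\sum_{\substack{0\le t<T\\ (F(t),q)=1}}\ \prod_{i=1}^{\kappa}|a_f(\ell_i(t))|
\ll T\cL^{-\delta+\epsilon}.
\end{align*}
\end{lemma}

\proof Set $\Delta=1$ if $\kappa=1$; in both cases $|\Delta|\le q^6$.
Let $\E$ denote the average over $0\le t<T$. For a set $\cS$ of
primes, let $n_\cS$ be the largest divisor of $n$ composed of primes
in $\cS$.

\emph{A crude bound.} If no prime in $\cS$ divides $q$, then for
every $A\ge1$,
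\begin{align}
\label{crude}
\E\big[\tau(\ell_i(t)_\cS)^A\big]\ll_A
\prod_{\substack{p\in\cS\\ p\le q}}\Big(1+O_A\Big(\frac1p\Big)\Big).
\end{align}
Indeed, put $y=q^{1/4}$ and $n=\ell_i(t)_\cS\le y^{12}$. List the
prime factors of $n$ with multiplicity. At most $12$ of them exceed
$y$. Among the others, keep merging two factors whenever their
product is at most $y$. At the end any two have product greater than
$y$, so at most $24$ remain. As $\tau$ is submultiplicative,
$\tau(n)\le2^{12}\tau(d)^{24}$ for some $d|n$ with $d\le y$. Such a
$d$ is coprime to $\alpha_i$ and at most $T$, so it divides
$\ell_i(t)$ for a proportion at most $2/d$ of the $t$. Summing
$\tau(d)^{24A}/d$ over all $d\le y$ composed of primes in $\cS$
proves (\ref{crude}).

\emph{Reduction to small primes.} Put $D=q^{1/10}$ and
$z=D^{1/(\log\cL)^2}$. Let $\cP$ be the set of primes $p\le z$ with
$p\nmid q\Delta$, and let $\cQ$ be the set of all other primes not
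dividing $q$. By Mertens' theorem,
\begin{align}
\label{few}
\sum_{\substack{p\le q\\ p\notin\cP}}\frac1p
\le\sum_{p|q\Delta}\frac1p+\sum_{z<p\le q}\frac1p\ll\log\log\cL.
\end{align}
Consider the following functions of $t$:
\begin{align*}
g=|a_f(F(t)_\cP)|,\qquad U=\tau(F(t)_\cP),\qquad
J=\prod_i\tau(\ell_i(t)_\cQ).
\end{align*}
When $\kappa=2$, no prime in $\cP$ divides both $\ell_1(t)$ and
$\ell_2(t)$. So in either case the sum in the lemma is at most
$T\,\E[gJ]$. By (\ref{crude}), (\ref{few}) and the Cauchy-Schwarz
inequality, $\E[U^4]\ll\cL^{C}$ for an absolute constant $C$, and
$\E[J^A]\ll_A(\log\cL)^{O_A(1)}\ll_A\cL$ for every $A\ge1$. Since
$g\le U$, H\"older's inequality gives, for $0<\eta<1$,
\begin{align*}
\E[gJ]\le\E[g]^{1-\eta}\,\E[U^2]^{\eta/2}\,\E[J^{2/\eta}]^{\eta/2}
\ll_\eta\E[g]^{1-\eta}\cL^{(C+1)\eta/2}.
\end{align*}
As $\eta$ may be taken arbitrarily small, it suffices to show that
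$\E[g]\ll\cL^{-\delta+\epsilon}$.

\emph{The small primes.} Let $\cN$ be the set of positive integers
composed of primes in $\cP$, and let $\xi=\mu*|a_f|$. Then
$|\xi(d)|\le\tau(d)$ and
\begin{align}
\label{conv}
g=\sum_{\substack{d\in\cN\\ d|F(t)}}\xi(d).
\end{align}
Modulo $d\in\cN$, the polynomial $F$ has exactly
$\kappa^{\nu(d)}\le\tau(d)$ roots. Hence $d|F(t)$ for a proportion
$\kappa^{\nu(d)}(1/d+O(1/T))$ of the $t$. Rankin's trick with
$\sigma=1/\log z$ gives
\begin{align*}
Z:=\sum_{\substack{d\in\cN\\ d>D}}\frac{\tau(d)^2}{d}
\le D^{-\sigma}\prod_{p\le z}\sum_{e\ge0}\frac{(e+1)^2}{p^{e(1-\sigma)}}
\ll\exp\big(-(\log\cL)^2\big)\cL^{O(1)}.
\end{align*}

The terms of (\ref{conv}) with $d>D$ total at most $U^2$ in absolute
value. They occur only if $F(t)$ has a divisor in $\cN\cap(D,Dz]$.
Since $Dz\le T$, this happens for a proportion $O(Z)$ of the $t$. By
the Cauchy-Schwarz inequality, these terms contribute
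$O((\cL^CZ)^{1/2})$ to $\E[g]$. The terms with $d\le D$ contribute
\begin{align*}
\sum_{d\in\cN}\frac{\xi(d)\kappa^{\nu(d)}}{d}+O\Big(Z+\frac{D^2}{T}\Big).
\end{align*}
All these errors are $O(\cL^{-1})$, so
\begin{align}
\label{euler}
\E[g]=\prod_{p\in\cP}\Big(1+\kappa\,\frac{|a_f(p)|-1}{p}+O\Big(\frac{1}{p^2}\Big)\Big)
+O(\cL^{-1}).
\end{align}
Finally, Lemma \ref{rankin} and partial summation give
\begin{align*}
\exp\Big(\sum_{p\le q}\frac{|a_f(p)|}{p}\Big)
\ll\prod_{p\le q}\Big(1+\frac{|a_f(p)|}{p^{1+1/\cL}}\Big)
\le\sum_{n\ge1}\frac{|a_f(n)|}{n^{1+1/\cL}}\ll\cL^{1-\delta}.
\end{align*}
By Mertens' theorem and (\ref{few}), it follows that
\begin{align*}
\sum_{p\in\cP}\frac{|a_f(p)|-1}{p}\le-\delta\log\cL+O(\log\log\cL).
\end{align*}
Inserting this in (\ref{euler}) yields
$\E[g]\ll\cL^{-\delta+\epsilon}$.
\endproof

\end{document}
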